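\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\x}{\bm{x}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\allcuts}{\operatorname{AllCuts}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{A Short and Tight Analysis of Random Cuts\\ for Explainable Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamlath, Jia, Polak, and Svensson (NeurIPS 2021) proved that any $k$ centers in
$\R^d$ can be turned into a threshold tree, without looking at the data, at an
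expected loss of $O(\log^2 k)$ for $k$-medians and $O(k^{p-1}\log^2 k)$ for the
$\ell_p$-norm objective. We give a short, self-contained proof of this theorem,
with the smaller factor $(2k)^{p-1}(1+H_{k-1})$, where $H_n$ is the $n$-th
harmonic number. The proof bounds the extra cost of a point by the expected
maximum of $k-1$ exponential variables of mean one. For $k$-medians it yields
the exact ratio $1+H_{k-1}$, which Gupta, Pittu, Svensson, and Yuan (FOCS 2023)
obtained by a considerably longer argument. We also show how to build the tree
in time $O(dk\log k)$.
\end{abstract}

\section{Introduction}

A clustering is easier to trust when one can see why each point was placed where
it was. The usual solutions to $k$-medians and $k$-means offer little help here,
since finding the closest center involves all features at once. Dasgupta, Frost,
Moshkovitz, and Rashtchian~\cite{dfmr} therefore called a clustering
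\emph{explainable} if it is described by a decision tree with $k$ leaves in which
every test compares one feature with a threshold.

The \emph{price of explainability} is the factor by which this restriction can
raise the cost. Starting from the centers of an arbitrary \emph{reference
clustering}, Dasgupta et al.\ built trees that lose $O(k)$ for $k$-medians and
$O(k^2)$ for $k$-means. Gamlath, Jia, Polak, and Svensson~\cite{gjps} showed that
random cuts do much better. Their main theorem~\cite[Theorem~3]{gjps} states that,
for every $p\ge1$, a randomized algorithm that sees only the centers loses an
expected factor of $O(k^{p-1}\log^2k)$ for the $\ell_p$-norm objective. The cases
$p=1$ and $p=2$ are $k$-medians and $k$-means. This paper gives a simpler proof of
that theorem.

\subsection{Our contributions}

\paragraph{A short proof of the tight bound.}
We prove that uniformly random cuts lose at most $1+H_{k-1}\le 2+\ln k$ for
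$k$-medians (Theorem~\ref{thm:medians}). This bound was conjectured
in~\cite{gjps} and first proved in~\cite{gpsy}, and it is attained on some
instances in the limit. What is new is the proof. It uses no distance scales, no
induction, and no classification of the centers. Table~\ref{tab:proofs} compares
it with earlier analyses.

\paragraph{All norms from one lemma.}
The argument does not depend on how the cuts are weighted. Together with a
one-dimensional estimate, it gives the factor $(2k)^{p-1}(1+H_{k-1})$ for every
$p\geq 1$ (Theorem~\ref{thm:lp}). This implies the main theorem of~\cite{gjps},
with one logarithm to spare. (The constant hidden in that theorem is also
exponential in $p$.) The algorithm is that of~\cite{gjps} with its rule for
discarding cuts removed.

\paragraph{Running time.}
Building the tree reduces to sorting the centers. This takes time $O(dk\log k)$,
compared with $O(dk\log^2k)$ in~\cite{gjps}.

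\begin{table}[t]
\caption{\textbf{Analyses of random cuts for explainable $k$-medians.}}
\label{tab:proofs}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llr@{}}
\toprule
Factor & Main tools & \\
\midrule
$O(\log^2k)$ & distance scales, discarded cuts & Gamlath et al.~\cite{gjps}\\
$O(\log k\log\log k)$ & distance scales & \cite{ms21}, \cite{emn}\\
$2\ln k+2$ & clocks, surprise sets & Makarychev and Shan~\cite{ms23}\\
$(1+o(1))\ln k$ & clocks, quantiles, entropy & Gupta et al.~\cite[\S2]{gpsy}\\
$1+H_{k-1}$ & pseudo-derivative, uniform case & Gupta et al.~\cite[\S5]{gpsy}\\
$1+H_{k-1}$ & clocks, one maximum & \textbf{This paper}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical overview}

Let the cuts arrive in continuous time, and fix a point $\x$ with closest center
$\bmu^1$. Consider the cuts that separate another center $\bmu^j$ from both $\x$
and $\bmu^1$. Let $a_j$ be their total rate, and let $h_j$ be the time at which the
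first of them arrives. Assigning $\x$ to $\bmu^j$ costs at most $a_j$ extra. It can
happen only if some cut separates $\x$ from $\bmu^1$ before time $h_j$, and such
cuts arrive at rate $\|\x-\bmu^1\|_1$. So the product $a_jh_j$, damage times
exposure, is the quantity to control. It is exponential with mean one, however
near or far $\bmu^j$ is, which is why distance scales never appear.

Summing these products over $j$ would lose a factor of $k$. However, each cut that
separates $\x$ from $\bmu^1$ can benefit only one center, and which center that is
does not depend on when the cut arrives. We may therefore replace the sum by
$\max_j a_jh_j$, whose expectation is at most $H_{k-1}$.

\paragraph{Open problems.}
For $k$-means, the best bounds we know of are $\Omega(k)$~\cite{gjps,emn} and
$O(k\log\log k)$~\cite{gpsy}. Our argument gives $O(k\log k)$. It needs all cuts to
come from one fixed distribution, and it would be interesting to extend it to
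distributions that adapt to the current leaf.

\subsection{Related work}

Random cuts were proposed independently by Gamlath et al.~\cite{gjps}, by
Makarychev and Shan~\cite{ms21}, and by Esfandiari, Mirrokni, and
Narayanan~\cite{emn}. The $\Omega(k^{p-1})$ lower bound of~\cite{gjps} is a separate
result, which we do not revisit.

Closest to our proof is the exponential-clocks analysis of Gupta, Pittu, Svensson,
and Yuan~\cite[\S2]{gpsy}. We take from it the grouping of cuts by the centers they
remove, the clocks, and the idea of singling out the cut that removes the closest
center and comparing the centers that this cut spares. They then estimate the
contribution of each center by a quantile argument and add up the estimates with an
entropy bound. This gives $(1+o(1))\ln k$. For the exact ratio they use a second,
more technical proof, which bounds a surrogate for the derivative of the cost by
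reduction to equidistant centers.

Makarychev and Shan~\cite{ms23} independently used clocks, and the fact that the
overall winner also wins within every subset containing it, to prove $2\ln k+2$.
The time $h_j$ appears in their treatment of ``surprise sets''. Our departure from
both papers is to charge center $j$ exactly the rate $a_j$ of $h_j$ and to pass to
the maximum before taking expectations. This one step replaces the quantile,
entropy, and surprise-set estimates, and it loses nothing in the constant.

For $p>1$ we use the cut distribution of~\cite{gjps}. Lemma~\ref{lem:embed} is the
$\ell_p$ version of the terminal embedding that Makarychev and Shan~\cite{ms21} gave
for $p=2$. Kulkarni~\cite{kulkarni} also reports an extension of the later
guarantees to general $p$. We claim no priority for the bound in
Theorem~\ref{thm:lp}.

\section{Preliminaries}

A \emph{threshold cut} $(i,\theta)\in[d]\times\R$ sends $\x\in\R^d$ left if
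$x_i\le\theta$ and right otherwise. It \emph{separates} two points if it sends them
to different sides. A \emph{threshold tree} is a binary tree with a cut at each
internal node, so its leaves partition $\R^d$.

Throughout, $\U=\{\bmu^1,\dots,\bmu^k\}\subset\R^d$ is a set of $k\ge2$ distinct
centers and $\X\subset\R^d$ is a finite data set. Our trees $T$ have exactly one
center in each leaf. We write $W(\x)$ for the index of the center in the leaf of
$\x$. The cost of $T$ is measured with the best possible center for each leaf, so
\begin{equation}\label{eq:cost}
\cost_p(T)\le\sum_{\x\in\X}\|\x-\bmu^{W(\x)}\|_p^p,
\qquad\text{while}\qquad
\cost_p(\U)=\sum_{\x\in\X}\min_{j\in[k]}\|\x-\bmu^j\|_p^p .
\end{equation}

A \emph{cut measure} $\nu$ is a measure on $[d]\times\R$ whose density in each
dimension is continuous and has finitely many zeros. We write $\nu(\x,\bm y)$ for
the measure of the set of cuts separating $\x$ from $\bm y$. The \emph{uniform} cut
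measure has density $1$, and for it $\nu(\x,\bm y)=\|\x-\bm y\|_1$.

We use two textbook facts. The second is needed only for the exact constant.

\begin{fact}[Exponential clocks, see~{\cite[\S5.1]{kingman}}]\label{fact:clocks}
Let $0<\nu(Q)<\infty$, and let independent samples from $\nu$, normalized on $Q$,
arrive at the times of a Poisson process of rate $\nu(Q)$. For disjoint sets
$Q_1,\dots,Q_m\subseteq Q$ of positive measure, the first arrival in $Q_r$ comes at
an exponential time of rate $\nu(Q_r)$ and is distributed as $\nu$ normalized on
$Q_r$. These $m$ times and $m$ samples are mutually independent.
\end{fact}

\begin{fact}[Harris' inequality~\cite{harris,epw}]\label{fact:harris}
Let $A_1,\dots,A_m$ be events determined by finitely many independent real random
variables, each of which remains true when any of the variables is decreased. Then
$\Pr[A_1\cap\dots\cap A_m]\ge\prod_r\Pr[A_r]$.
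\end{fact}

\section{Explainable \texorpdfstring{$k$}{k}-medians clustering}

Let $\allcuts=\{(i,\theta):\min_j\mu^j_i\le\theta\le\max_j\mu^j_i\}$ be the set of
cuts that meet the bounding box of $\U$. We state the algorithm for a general cut
measure so that Section~\ref{sec:lp} can reuse it. With the uniform measure it is
Algorithm~1 of~\cite{gjps}. Each sample separates any given pair of centers with
positive probability, so the algorithm terminates almost surely.

\begin{algorithm}[ht]
\DontPrintSemicolon
\textbf{Input:} Centers $\U$ and a cut measure $\nu$.\;
Let $T$ consist of a single leaf, containing all of $\U$.\;
\While{some leaf of $T$ contains two or more centers}{
  Sample a cut from $\nu$, normalized on $\allcuts$.\;
  Use it to split every leaf in which it separates two centers.\;
}
\textbf{return} $T$.\;
\caption{Random cuts.}
\label{alg:cuts}
\end{algorithm}

\subsection{Cost analysis}

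\begin{theorem}\label{thm:medians}
For all $\U$ and $\X$, Algorithm~\ref{alg:cuts} with the uniform cut measure returns
a threshold tree $T$ with
\[
\E[\cost_1(T)]\le(1+H_{k-1})\cdot\cost_1(\U).
\]
\end{theorem}

By~\eqref{eq:cost} and linearity of expectation, the theorem is the uniform case of
the following lemma.

\begin{lemma}\label{lem:main}
For every cut measure $\nu$, point $\x\in\R^d$, and center $\bmu\in\U$,
\[
\E\bigl[\nu(\x,\bmu^{W(\x)})\bigr]\le(1+H_{k-1})\cdot\nu(\x,\bmu).
\]
\end{lemma}

\begin{proof}
Number the centers so that $\bmu=\bmu^1$, and write $W=W(\x)$. Cuts outside
$\allcuts$ never split a leaf, so we may sample from a larger box that also contains
$\x$ without changing the distribution of $T$. Let the samples arrive forever, as in
Fact~\ref{fact:clocks}.

\paragraph{Clocks.}
The \emph{type} of a cut is the set $S\subseteq[k]$ of indices of the centers that it
separates from $\x$. Let $z_S$ be the measure of the cuts of type $S$ in the box, and
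let $\tau_S$ be the time at which the first one arrives. We ignore types with
$z_S=0$. The $\tau_S$ are independent exponential variables with rates $z_S$, and
$\nu(\x,\bmu^j)=\sum_{S\ni j}z_S$. With $\min\emptyset=\infty$, put
\[
t(j,\ell)=\min\{\tau_S: j\in S,\ \ell\notin S\},\qquad
h_j=t(j,1),\qquad
a_j=\sum_{S:\,j\in S,\,1\notin S}z_S .
\]
Then $\nu(\x,\bmu^j)\le\nu(\x,\bmu^1)+a_j$, so it suffices to show that
$\E[a_W]\le H_{k-1}\cdot\nu(\x,\bmu^1)$. Only the indices in $J=\{j:a_j>0\}$
contribute, and $1\notin J$. For $j\in J$, the time $h_j$ is exponential with rate
$a_j$, so $a_jh_j$ is exponential with mean one. Let $Y=\max_{j\in J}a_jh_j$, with
$Y=0$ if $J$ is empty.

\paragraph{Each type benefits at most one center.}
Say that $j$ \emph{beats} $\ell$ if $t(\ell,j)<t(j,\ell)$, that is, if the first cut
separating $\bmu^j$ from $\bmu^\ell$ leaves $\x$ on the side of $\bmu^j$. Then $W$
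beats every $\ell\ne W$. Indeed, the first cut separating $\bmu^W$ from $\bmu^\ell$
finds them in the same leaf and splits that leaf, and $\x$ follows the same path in
$T$ as $\bmu^W$.

For $j\notin S$, let $B_{S,j}$ be the event that $j$ beats every other index outside
$S$. For a fixed $S$ these events are disjoint, since two indices cannot beat each
other. Moreover, $B_{S,j}$ and $h_j$ are determined by the clocks other than
$\tau_S$, because $t(\ell,\cdot)$ does not involve $\tau_S$ when $\ell\notin S$.

Suppose that $W=j\in J$. Since $j$ beats $1$, some type $S$ with $1\in S$ and
$j\notin S$ has $\tau_S<h_j$. Since $j$ beats all other indices, $B_{S,j}$ holds as
well. Hence
\begin{align*}
\E[a_W]
&\le\sum_{S\ni1}\ \sum_{j\in J\setminus S}a_j\Pr[B_{S,j}\text{ and }\tau_S<h_j]\\
&\le\sum_{S\ni1}z_S\cdot\E\Bigl[\sum_{j\in J\setminus S}\mathbf 1[B_{S,j}]\,a_jh_j\Bigr]
\;\le\;\sum_{S\ni1}z_S\cdot\E[Y]\;=\;\nu(\x,\bmu^1)\cdot\E[Y].
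\end{align*}
The second inequality conditions on all clocks but $\tau_S$ and uses
$\Pr[\tau_S<h]\le z_Sh$. The third uses the disjointness of the events $B_{S,j}$.

\paragraph{The maximum.}
Each event $\{a_jh_j\le s\}$ has probability $1-e^{-s}$ and remains true when clocks
are decreased. As $|J|\le k-1$, Fact~\ref{fact:harris} gives
$\Pr[Y\le s]\ge(1-e^{-s})^{k-1}$. Substituting $u=1-e^{-s}$,
\[
\E[Y]\le\int_0^\infty\bigl(1-(1-e^{-s})^{k-1}\bigr)\,ds
=\int_0^1\frac{1-u^{k-1}}{1-u}\,du=H_{k-1}.\qedhere
\]
\end{proof}

If the exact constant is not wanted, a union bound can replace
Fact~\ref{fact:harris}. It gives
$\E[Y]\le\int_0^\infty\min\{1,(k-1)e^{-s}\}\,ds=1+\ln(k-1)$, which is already enough
for the theorem of~\cite{gjps}.

\subsection{Implementation details}\label{sec:impl}

The cost analysis is complete, and we now show how to sample $T$ in time
$O(dk\log k)$. Operations on reals and draws from the one-dimensional distributions
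below count as single steps.

Sort the centers in each dimension, and call the interval between two consecutive
distinct coordinates a \emph{gap}. All cuts inside a gap partition $\U$ in the same
way, so only the first to arrive can split a leaf. By Fact~\ref{fact:clocks}, we may
draw that cut and its arrival time directly, independently for each of the at most
$d(k-1)$ gaps. Associate with each center the binary string that lists its side of
these cuts in order of arrival. We do not store these strings.

To compare two strings lexicographically, we need the earliest cut separating the two
centers. In each dimension the gaps between them form a range, so $d$ range-minimum
queries find this cut. A query takes constant time once we have tabulated the minima
of all ranges whose length is a power of two~\cite{bfc}, which takes time
$O(dk\log k)$ in total. We can thus sort the centers by their strings in time
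$O(dk\log k)$, and record the earliest separating cut for each adjacent pair.

The root of $T$ holds the whole sorted list. Suppose that a node holds a contiguous
block of at least two centers. Its cut is the earliest one separating any two of
them, which is the earliest cut recorded for an adjacent pair in the block. The
strings of the block agree before that cut, so it divides the block into a prefix and
a suffix, exactly at that pair. With one more range-minimum table, each node of $T$
is therefore found in constant time.

\section{Explainable \texorpdfstring{$k$}{k}-means and general
\texorpdfstring{$\ell_p$}{lp}-norm clustering}\label{sec:lp}

For $p>1$, uniform cuts fall near a center too often, and their loss is unbounded even
for two centers on a line~\cite{gjps}. We therefore weight each cut by its distance
from the centers. Let $\varphi_i(\theta)=\min_j|\theta-\mu_i^j|$, and let $\nu_p$ be
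the cut measure with density $p\,\varphi_i(\theta)^{p-1}$ at $(i,\theta)$. Thus
$\nu_1$ is the uniform measure. Normalized on $\allcuts$, the measure $\nu_p$ is the
distribution $\mathcal D_p$ of~\cite{gjps}.

\begin{theorem}\label{thm:lp}
Let $p\ge1$. Given only $\U$, Algorithm~\ref{alg:cuts} with the cut measure $\nu_p$
can be run in time $O(dk\log k)$ and returns a threshold tree $T$ such that, for every
data set $\X$,
\[
\E[\cost_p(T)]\le(2k)^{p-1}(1+H_{k-1})\cdot\cost_p(\U).
\]
\end{theorem}

\subsection{Cost analysis}

It remains only to compare $\nu_p$ with the objective.

\begin{lemma}\label{lem:embed}
For all $\x\in\R^d$ and $\bmu\in\U$, we have
$\nu_p(\x,\bmu)\le\|\x-\bmu\|_p^p\le(2k)^{p-1}\,\nu_p(\x,\bmu)$.
\end{lemma}

\begin{proof}
All three quantities are sums over the dimensions, so fix a dimension $i$ with
$\lambda=|x_i-\mu_i|>0$. Let $\theta$ be uniform between $x_i$ and $\mu_i$. This
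dimension contributes $\lambda\cdot\E[p\,\varphi_i(\theta)^{p-1}]$ to
$\nu_p(\x,\bmu)$. Note that a uniform variable $V$ on $[0,b]$ has
$\E[pV^{p-1}]=b^{p-1}$.

On the one hand, $\varphi_i(\theta)\le|\theta-\mu_i|$, and the right-hand side is
uniform on $[0,\lambda]$. So the contribution is at most $\lambda^p$. On the other
hand, the set $\{\varphi_i\le r\}$ is a union of $k$ intervals of length $2r$, so
$\Pr[\varphi_i(\theta)\le r]\le 2kr/\lambda$. Thus $\varphi_i(\theta)$ stochastically
dominates a uniform variable on $[0,\lambda/(2k)]$, and the contribution is at least
$\lambda^p/(2k)^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $\x\in\X$, and let $\bmu$ be its closest center. By Lemma~\ref{lem:embed},
Lemma~\ref{lem:main}, and Lemma~\ref{lem:embed} again,
\begin{align*}
\E\bigl[\|\x-\bmu^{W(\x)}\|_p^p\bigr]
&\le(2k)^{p-1}\,\E\bigl[\nu_p(\x,\bmu^{W(\x)})\bigr]\\
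&\le(2k)^{p-1}(1+H_{k-1})\,\nu_p(\x,\bmu)
\;\le\;(2k)^{p-1}(1+H_{k-1})\,\|\x-\bmu\|_p^p .
\end{align*}
Summing over $\X$ and using~\eqref{eq:cost} gives the cost bound. The running time is
shown below.
\end{proof}

\subsection{Implementation details}

Section~\ref{sec:impl} uses only the measure of a gap and a sample from it. A gap
$(a,b)$ has $\nu_p$-measure $2\bigl(\frac{b-a}{2}\bigr)^p$. To sample a threshold in
it, draw $u$ uniformly from $[0,1]$, set $r=u^{1/p}\cdot\frac{b-a}{2}$, and return
$a+r$ or $b-r$ with equal probability. The running time is therefore $O(dk\log k)$
for every $p$.

\end{document}
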